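\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nernst-Planck systems in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The anisotropic Nernst-Planck system describes charge transport in media whose mobility and permittivity tensors are not proportional. We prove global existence of smooth solutions with arbitrarily large data on the three dimensional torus, with coupling to Stokes flow, for one mobile species when the anisotropy ratio is less than $25$. Under more restrictive explicit bounds on the ratio, the same holds for several species of one sign, and for two species of opposite signs with Auger recombination. For charges of one sign the solutions converge exponentially to a Boltzmann state. The proof rests on a sharp inequality for second order Riesz transforms of nonnegative functions. It shows that, for constant coefficients, the $L^p$ norm of the concentration is a Lyapunov functional if and only if the anisotropy ratio is at most $\left(\frac{p+1}{p-1}\right)^2$.
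\end{abstract}

\maketitle

\section{Introduction}

We consider the motion of charged particles in an anisotropic medium. The particles diffuse, drift in the electric field which they generate, and may be carried by a fluid on which they exert a force. In liquid crystals, in many semiconductors, and in the presence of a magnetic field, the drift velocity is not parallel to the electric displacement. As a result, a cloud of mutually repelling charges can be locally compressed by its own field. The question is whether this compression can produce singularities.

The system is
\begin{align}
(\text{Nernst-Planck})\quad&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot\big(A(\na c_i+z_ic_i\na\Phi)\big)-R,\quad i=1,\dots,N,\label{np}\\
(\text{Poisson})\quad&-\na\cdot(\ve\na\Phi)=\rho-f,\qquad\rho=\sum_{i=1}^Nz_ic_i,\label{poisson}\\
(\text{Momentum})\quad&\pa_tu+\sigma u\cdot\na u+\na\pi=\nu\Delta u-K\big(\rho\na\Phi-\overline{\rho\na\Phi}\big),\label{fluid}\\
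(\text{Incompressibility})\quad&\na\cdot u=0\label{div}
\end{align}
on $\TT^3=\RR^3/\ZZ^3$. The unknowns are the concentrations $c_i$, the potential $\Phi$, the velocity $u$ and the pressure $\pi$. A bar denotes the spatial mean, and $\overline\Phi=0$, $\overline u=0$. The valences $z_i$, the diffusivities $D_i>0$, the viscosity $\nu>0$ and the coupling constant $K>0$ are given numbers. The value $\sigma=0$ gives Stokes flow and $\sigma=1$ gives Navier-Stokes flow. The recombination rate $R$ is zero except in Section \ref{sec:both}. Our proofs also apply to (\ref{np})-(\ref{poisson}) alone, with $u\equiv0$.

The medium is described by a fixed charge $f(x)$, a mobility tensor $A(x)$ and a permittivity tensor $\ve(x)$, all smooth. The matrix $\ve$ is symmetric, $A$ need not be, and $\xi\cdot A\xi$, $\xi\cdot\ve\xi$ are positive for $\xi\ne0$. We define the \textbf{anisotropy ratio} by
\begin{equation}\label{ratio}
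\Lambda=\max_x\frac{\max_{\xi\neq0}m_x(\xi)}{\min_{\xi\ne0}m_x(\xi)},\qquad m_x(\xi)=\frac{\xi\cdot A(x)\xi}{\xi\cdot\ve(x)\xi}.
\end{equation}
For example, an isotropic conductor in a magnetic field with Hall parameter $\beta$ has $\Lambda=1+\beta^2$.

Most of the literature concerns isotropic media. Global strong solutions in two dimensions are constructed in \cite{CI}. In three dimensions they are obtained near equilibrium in \cite{CIL2}, and for large data, two species and Stokes flow in \cite{CIL1}, \cite{Lee}. The free energy is supercritical in three dimensions, where the scale invariant norm of the concentrations is $L^{3/2}$. The large data results overcome this by means of a pointwise sign. For one species, the drift contributes to the evolution of $\int\rho^p$ a positive multiple of
\begin{equation}\label{term}
\int\rho^p\,\na\cdot(A\na\Phi)\,dx,
\end{equation}
and if $A=\ve$ this equals $-\int\rho^p(\rho-f)\,dx$. In an anisotropic medium $\na\cdot(A\na\Phi)$ is a singular integral of $\rho$, and the pointwise sign is lost. This obstruction is pointed out in \cite[Appendix C]{AJY}, where the $L^p$ estimates are restricted to constant matrices whose symmetric part is a multiple of the identity, and general matrices are left open.

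Anisotropic models of nematic electrolytes are derived in \cite{CGLW}. For such models, weak sequential stability is shown in \cite{FRSZ}, suitable weak solutions with a prescribed director are constructed in \cite{HLP}, and local strong solutions with continuation criteria are obtained in \cite{DLS}. Local well-posedness of the three dimensional semiconductor equations with general coefficients is proved in \cite{DR}. For anisotropic Riesz kernels more singular than the Coulomb kernel, $L^p$ and $L^\infty$ bounds are proved in \cite{CGPS} under an ellipticity hypothesis, which holds for small perturbations of the isotropic kernel. We are not aware of a large data regularity theorem for (\ref{np})-(\ref{poisson}) in three dimensions with $\Lambda>1$.

In this paper we determine exactly when the integral (\ref{term}) has a sign. For constant coefficients it is nonpositive for all $\rho\ge0$ if and only if
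\begin{equation}\label{Lp}
\Lambda\le\Lambda_p:=\left(\frac{p+1}{p-1}\right)^2
\end{equation}
(Theorem \ref{thm:sharp}). The known sharp norm bounds for second order Riesz transforms \cite{NV}, \cite{BM}, \cite{GMS} give the range $\Lambda\le\frac{p+1}{p-1}$, so the positivity of $\rho$ squares the admissible ratio. Since $\Lambda_{3/2}=25$, we obtain global regularity for one species and variable tensors whenever $\Lambda<25$. We also treat $N$ species of one sign with arbitrary valences and diffusivities, for instance $N\le11$ and $\Lambda<5$ (Theorem \ref{thm:one}), and the bipolar system with Auger recombination for $\Lambda<5$ (Theorem \ref{thm:both}). None of these thresholds depends on the data. We do not decide regularity beyond them.

\section{Preliminaries}

\subsection{Martingale Representation}
In this subsection and in Theorem \ref{thm:sharp}, the dimension $d\ge2$ is arbitrary and $A$, $\ve$ are constant. We write $m$ for $m_x$, and denote by $T$ the Fourier multiplier on $\TT^d$ with symbol $m(k)$ for $k\ne0$ and $0$ for $k=0$. Thus
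\begin{equation}\label{T}
T(-\ve:\na^2\psi)=-A:\na^2\psi.
\end{equation}
We use the representation of $T$ by space-time Brownian motion from \cite{BM}, in the following form.

\begin{lemma}\label{lem:rep}
Suppose that $1\le m\le L$, where $L>1$. Let $\rho$ be smooth and let $\tau>0$. There exist a uniformly distributed random point $X\in\TT^d$ and continuous martingales $a_s,b_s$, $0\le s\le\tau$, with finite moments of all orders, such that
\begin{enumerate}
\item[(i)] $a_\tau+b_\tau=\rho(X)$, and $a_s+b_s\ge\min\rho$ for all $s$;
\item[(ii)] $La_0+b_0=0$, and $a_0+b_0\to\overline\rho$ uniformly as $\tau\to\infty$;
\item[(iii)] the covariation $\langle a,b\rangle$ is nondecreasing;
\item[(iv)] $\EE[W(X)(La_\tau+b_\tau)]\to\int W\,T\rho\,dx$ as $\tau\to\infty$, for every continuous $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $A$ by its symmetric part. Let $S=\ve^{1/2}$ and
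\[
P=\frac{S^{-1}AS^{-1}-I}{L-1}.
\]
Then $P$ is symmetric and $0\le P\le I$. Let $\beta_s$ be a standard Brownian motion, let $X_0$ be independent of it and uniform on $\TT^d$, and put $X_s=X_0+\sqrt2S\beta_s$ and $X=X_\tau$. Each $X_s$ is uniformly distributed. If $v(s)=e^{(\tau-s)\ve:\na^2}\rho$, It\^o's formula gives
\[
dv(s,X_s)=g_s\cdot d\beta_s,\qquad g_s=\sqrt2S\na v(s,X_s),
\]
and $g_s$ is bounded. We define
\[
a_s=-\frac{v(0,X_0)}{L-1}+\int_0^sPg\cdot d\beta,\qquad b_s=\frac{Lv(0,X_0)}{L-1}+\int_0^s(I-P)g\cdot d\beta.
\]
Then $a_s+b_s=v(s,X_s)$, which gives (i) and (ii). Also $d\langle a,b\rangle=g\cdot P(I-P)g\,ds\ge0$, which is (iii).

Next, $d(La+b)=\sqrt2S^{-1}A\na v\cdot d\beta$. If $W$ is smooth and $w(s)=e^{(\tau-s)\ve:\na^2}W$, the It\^o isometry and Parseval's identity give
\[
\EE[W(X)(La_\tau+b_\tau)]=2\int_0^\tau\!\!\int A\na v\cdot\na w\,dx\,ds=\int W\,T\big(\rho-e^{2\tau\ve:\na^2}\rho\big)\,dx.
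\]
The equality of the outer terms extends to continuous $W$ by approximation, and (iv) follows.
\end{proof}

\subsection{A Bellman Function}
We follow Burkholder's method of special functions \cite{B84}. It is known from \cite{B99} that nonnegativity of a martingale improves the $L^q$ bounds for its transforms when $q>2$. The function below is adapted to the integral (\ref{term}).

Fix $p>1$ and let
\[
\theta=\frac{p-1}{p+1},
\]
so that $\Lambda_p=\theta^{-2}$. On the half plane $\mathcal H=\{(a,b):a+b\ge0\}$ we set
\[
V_L(a,b)=(a+b)^p(La+b)
\]
and
\begin{equation}\label{U}
U(a,b)=\begin{cases}
-\theta^{1-p}(a+b)|a|^p&\text{in }\mathcal H_1=\{b\ge0,\ -b\le a\le-\theta b\},\\
b^p(a+\theta^2b)&\text{in }\mathcal H_2=\{b\ge0,\ a\ge-\theta b\},\\
0&\text{in }\mathcal H_3=\{b\le0,\ a\ge-b\}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:sub}
If $\rho\ge0$, the martingales of Lemma \ref{lem:rep} satisfy $\EE\,U(a_\tau,b_\tau)\ge\EE\,U(a_0,b_0)$.
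\end{lemma}

\begin{proof}
On the ray $a=-\theta b$, the first two formulas in (\ref{U}) both give
\[
U=-\theta(1-\theta)b^{p+1},\qquad U_a=b^p,\qquad U_b=-\theta b^p.
\]
On the ray $b=0$, the second formula vanishes together with its gradient, because $p>1$. Hence $U\in C^1(\mathcal H)$. Inside $\mathcal H_1$ we have
\[
U_{aa}=p(p+1)\theta^{1-p}|a|^{p-2}(|a|-\theta b),\qquad U_{ab}=p\theta^{1-p}|a|^{p-1},\qquad U_{bb}=0,
\]
and inside $\mathcal H_2$ we have
\[
U_{aa}=0,\qquad U_{ab}=pb^{p-1},\qquad U_{bb}=p(p-1)b^{p-2}(a+\theta b).
\]
These functions are nonnegative and locally integrable. Therefore the three distributional derivatives $U_{aa},U_{ab},U_{bb}$ are nonnegative in the interior of $\mathcal H$.

Let $U^\delta=\int U(\cdot+\delta y)\varphi(y)\,dy$, where $\varphi$ is a smooth probability density with compact support in the open positive quadrant. Then $U^\delta$ is smooth in a neighborhood of $\mathcal H$, has nonnegative second partial derivatives, and has a gradient of polynomial growth. By (i), $(a_s,b_s)$ stays in $\mathcal H$. By (iii), the drift in It\^o's formula for $U^\delta(a_s,b_s)$ is
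\[
\tfrac12\left(U^\delta_{aa}\,d\langle a\rangle+2U^\delta_{ab}\,d\langle a,b\rangle+U^\delta_{bb}\,d\langle b\rangle\right)\ge0.
\]
We take expectations and let $\delta\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:maj}
The following inequalities hold on $\mathcal H$.
\begin{enumerate}
\item[(a)] If $L=\theta^{-2}$, then $V_L\ge L(1-\theta^2)^pU$.
\item[(b)] If $1<L\le\theta^{-1}$, $N\ge1$, and
\begin{equation}\label{Ncond}
\big(\theta(p-1)\big)^{p-1}\left(\frac{L-1}{p}\right)^p\le B:=N^{1-p}L(1-\theta^2)^p,
\end{equation}
then $\min\{V_L,N^{1-p}V_L\}\ge BU$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\mathcal H_3$ we have $a\ge0$, so $V_L\ge0=U$. In $\mathcal H_1\setminus\{0\}$ we put $t=b/|a|\in[1,\theta^{-1}]$ and write
\begin{equation}\label{H1}
-V_L=(a+b)|a|^p\,h(t),\qquad h(t)=(t-1)^{p-1}(L-t).
\end{equation}
The function $h$ increases up to $t_0=((p-1)L+1)/p$ and decreases afterwards. Its maximum is $(p-1)^{p-1}((L-1)/p)^p$.

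(a) In $\mathcal H_2$,
\[
V_L-L(1-\theta^2)^pU=L(a+\theta^2b)\left[(a+b)^p-\big((1-\theta^2)b\big)^p\right]\ge0,
\]
because the bracket has the sign of $a+\theta^2b$. In $\mathcal H_1$, the claim amounts to a bound on $h(t)$ by a constant. We have just proved this bound at $t=\theta^{-1}$. Since $t_0=\frac{p+3}{p-1}>\theta^{-1}$, it holds on all of $[1,\theta^{-1}]$.

(b) In $\mathcal H_1$ we have $U\le0$, and $V_L\ge BU$ by (\ref{H1}) and (\ref{Ncond}). This gives the claim there. In $\mathcal H_2$ we have $V_L\ge0$, because $L\theta\le1$. So we only need to consider the points where $U>0$, that is, $a>-\theta^2b$. At these points $a+b\ge(1-\theta^2)b$ and $La+b\ge L(a+\theta^2b)$, whence $N^{1-p}V_L\ge BU$.
\end{proof}

\subsection{Local Existence}
We call initial data \textbf{admissible} if they are smooth and
\[
c_i(0)>0,\qquad\overline{\rho(0)}=\overline f,\qquad\na\cdot u(0)=0,\qquad\overline{u(0)}=0.
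\]
We use the following standard fact, for $R=0$ and for the rate (\ref{auger}) below.

\begin{proposition}\label{local}
For admissible data, the system (\ref{np})-(\ref{div}) has a unique smooth solution on a maximal interval $[0,t_*)$. The concentrations are positive and $\overline\rho=\overline f$. If $t_*<\infty$, then $\norm{u}_6+\sum_i\norm{c_i}_6$ is unbounded on $[0,t_*)$.
\end{proposition}

Indeed, for $(c,u)\in L^6$ each nonlinear term either belongs to $L^2$ or is the divergence of a function in $L^3$. For $t\le1$, the semigroups generated by $D_i\na\cdot A\na$ and by the Stokes operator map such terms into $L^6$ with norms $O(t^{-3/4})$. The contraction principle gives a solution on an interval whose length depends only on the $L^6$ norms of the data. Smoothness follows from parabolic regularity, and positivity from the maximum principle.

\section{The Drift Term}

\subsection{The sharp inequality}

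\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $p>1$, and let $A$, $\ve$ be constant. Then
\begin{equation}\label{sharp}
\int_{\TT^d}\rho^p\,T\rho\,dx\ge0\qquad\text{for all smooth }\rho\ge0
\end{equation}
if and only if $\Lambda\le\Lambda_p$.
\end{theorem}

\begin{remark}
Let $N=1$, $z_1=D_1=1$, $R=0$, and let $A,\ve,f$ be constant. Then
\[
\frac1{p-1}\frac d{dt}\int\rho^p\,dx=-p\int\rho^{p-2}A\na\rho\cdot\na\rho\,dx-\int\rho^p\,T\rho\,dx.
\]
So $\norm{\rho(t)}_p$ is nonincreasing if $\Lambda\le\Lambda_p$. If $\Lambda>\Lambda_p$, take a positive function violating (\ref{sharp}), multiply it by a large constant, and let $f$ be the resulting mean. The last term then dominates, and the norm increases at $t=0$.
\end{remark}

\begin{remark}
For $\Lambda\le\Lambda_p$, inequality (\ref{sharp}) also holds for $0\le\rho\in C_c^\infty(\RR^d)$, which is the setting of \cite{AJY}. To see this, apply it to the periodization of $\rho(Qx)$ and let $Q\to\infty$. After multiplication by $Q^d$, the Fourier series of the left hand side is a Riemann sum for the corresponding Fourier integral.
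\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}

\subsubsection{Sufficiency}
Multiplying $A$ by a positive constant, we may assume that $1\le m\le L=\theta^{-2}$. By (ii), the point $(a_0,b_0)$ lies on the ray $a=-\theta^2b$, $b\ge0$, where $U=0$. Lemmas \ref{lem:sub} and \ref{lem:maj}(a) give
\[
\EE[\rho(X)^p(La_\tau+b_\tau)]=\EE\,V_L(a_\tau,b_\tau)\ge L(1-\theta^2)^p\,\EE\,U(a_0,b_0)=0.
\]
We let $\tau\to\infty$ and use (iv).

\subsubsection{Necessity. A discrete martingale}
Let $\Lambda>\theta^{-2}$. Rational directions are dense, so there are nonzero $k^a,k^b\in\ZZ^d$ with $m(k^a)/m(k^b)=L>\theta^{-2}$. We normalize $m(k^b)=1$. We construct a finite martingale in $\mathcal H$ which starts at $(-1,L)$, changes one coordinate at each step, and ends with $\EE V_L<0$. It is a staircase of the type introduced in \cite{F}.

Let $\lambda=1+\delta<\theta^{-1}$ and $\zeta_n=\lambda^n(-1,\theta^{-1})$. In each of the following steps the probabilities are determined by the martingale property. The first step goes to $\zeta_0$, or goes to $(-1,L+1)$ and stops. From $\zeta_n$ we make two steps.
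\begin{itemize}
\item We change $a$. With probability $\frac{\lambda-1}{\lambda-\theta}$ we go to $\lambda^n(-\theta,\theta^{-1})$ and stop. Otherwise we go to $\lambda^n(-\lambda,\theta^{-1})$.
\item We change $b$. With probability $\frac{1-\lambda\theta}{\lambda(1-\theta)}$ we go to $\zeta_{n+1}$. Otherwise we go to $\lambda^{n+1}(-1,1)$ and stop.
\end{itemize}
We stop in any case on reaching $\zeta_n$ with $n=\lfloor\delta^{-2}\rfloor$. The probability of passing from $\zeta_n$ to $\zeta_{n+1}$ is
\[
\omega(\lambda)=\frac{1-\lambda\theta}{\lambda(\lambda-\theta)},\qquad\omega(1)=1,\qquad\omega'(1)=-\frac2{1-\theta}=-(p+1).
\]
Thus $\omega\lambda^{p+1}=1+O(\delta^2)$, and $(\omega\lambda^{p+1})^n$ is bounded below by a positive constant for $n\le\delta^{-2}$ and small $\delta$.

The function $V_L$ is homogeneous of degree $p+1$. It vanishes at $(-1,1)$ and equals $L^p$ at $(-1,L+1)$. Because $L\theta^2>1$, it is negative at $(-\theta,\theta^{-1})$ and at $\zeta_0$. So each of the stopping points $\lambda^n(-\theta,\theta^{-1})$ contributes at most $-c\delta$ to the terminal expectation, with $c>0$ independent of $n$ and $\delta$. For small $\delta$ we obtain
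\begin{equation}\label{neg}
\EE V_L\le L^p-c\delta\lfloor\delta^{-2}\rfloor<0.
\end{equation}

\subsubsection{Necessity. Realization by a function}
We use widely separated frequencies, as in \cite{Bo}, \cite{GMS}. Let $J$ be the number of steps, where a stopped path is continued by zero increments. We realize the martingale on $\TT^J$, so that the $j$-th increment of $a+b$ is a bounded function $h_j(y_1,\dots,y_j)$ with mean zero in $y_j$. Let $k_j=k^a$ if the $j$-th step changes $a$, and $k_j=k^b$ otherwise. The terminal values of $a+b$ and $La+b$ are
\[
G=L-1+\sum_jh_j\ge0,\qquad G'=\sum_jm(k_j)h_j,
\]
and (\ref{neg}) says that $\int G^pG'\,dy<0$. Convolution with a product of Fej\'er kernels of high order preserves all of these properties. So we may assume that the $h_j$ are trigonometric polynomials.

For a large integer $Q$, put $y_j(x)=Q^jk_j\cdot x$ and $\rho(x)=G(y(x))\ge0$. The frequencies of $h_j(y(x))$ have the form $\sum_{l\le j}n_lQ^lk_l$, with bounded integers $n_l$ and $n_j\ne0$. As $Q\to\infty$ their directions tend to that of $\pm k_j$. Therefore $T\rho-G'(y(x))\to0$ uniformly. Moreover, every nonconstant character of $\TT^J$, composed with $y(x)$, has mean zero for large $Q$. Thus $y(x)$ becomes equidistributed in $\TT^J$, and
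\[
\int\rho^p\,T\rho\,dx\to\int G^pG'\,dy<0.
\]
This completes the proof of Theorem \ref{thm:sharp}.

\subsection{Coercivity for variable coefficients}
We return to $\TT^3$ and to variable $A$, $\ve$. We consider three cases, each consisting of a condition on $\Lambda$ and a class of pairs $(\rho,W)$, with $\rho$ smooth and $W$ continuous:
\begin{enumerate}
\item[(A)] $\Lambda<25$; \ $\rho\ge0$ and $W=\rho^p$.
\item[(B)] $\Lambda<5$ and $N(\Lambda-1)^3\le29\Lambda^2$; \ $\rho\ge0$ and $N^{1-p}\rho^p\le W\le\rho^p$.
\item[(C)] $\Lambda<5$; \ $\rho$ is of either sign and $W=|\rho|^{p-1}\rho$.
\end{enumerate}

\begin{proposition}\label{prop:coer}
In each of these cases there exist $p\in(\frac32,2)$ and $\eta,C>0$, depending only on $A,\ve,f,N$, with the following property. If $(\rho,W)$ belongs to the corresponding class, $\overline\rho=\overline f$, and $\Phi$ solves (\ref{poisson}), then
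\begin{equation}\label{coer}
\int W\,\na\cdot(A\na\Phi)\,dx\le-\eta\norm{\rho}_{p+1}^{p+1}+C(1+\norm{\rho}_1)^{p+1}.
\end{equation}
\end{proposition}

\begin{proof}
We write $q=p+1$. In all three cases $|W|\le|\rho|^p$.

\emph{Step 1. Choice of $p$.} At $p=\frac32$ we have $\theta=\frac15$, and (\ref{Ncond}) reads
\[
N(L-1)^3\le10\left(\tfrac{36}{25}\right)^3L^2,
\]
where $10(\frac{36}{25})^3>29$. By continuity we can fix $L>\Lambda$ and $p\in(\frac32,2)$ such that $L\le\theta^{-2}$ in case (A), $L\le\theta^{-1}$ and (\ref{Ncond}) hold in case (B), and $L\le\theta^{-1}$ in case (C).

\emph{Step 2. Constant coefficients with $1\le m\le L$.} We claim that
\begin{equation}\label{semi}
\int W\,T\rho\,dx\ge-C|\overline\rho|\norm{\rho}_q^p
\end{equation}
for all pairs in the class, whatever the mean of $\rho$. In case (A) this follows from Theorem \ref{thm:sharp}. In case (B), Lemma \ref{lem:maj}(b) gives $W(X)(La_\tau+b_\tau)\ge BU(a_\tau,b_\tau)$. By Lemma \ref{lem:sub}, (ii) and (iv), the left hand side of (\ref{semi}) is then at least $-C\overline\rho^{\,q}$, and $\overline\rho\le\norm\rho_q$.

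In case (C) we put $M=a+b-(a_0+b_0)$ and $M'=a-b-(a_0-b_0)$. These are continuous martingales starting at zero, and $\langle M\rangle-\langle M'\rangle=4\langle a,b\rangle$ is nondecreasing. For such martingales and $q\ge2$, Burkholder's inequality (\cite{B84}, and \cite{BW} in continuous time) states that $\norm{M'_\tau}_q\le(q-1)\norm{M_\tau}_q$. Since $La+b=\frac{L+1}2M+\frac{L-1}2M'$, we obtain as $\tau\to\infty$
\[
\int W\,T\rho\,dx\ge\tfrac{L+1}2\norm\rho_q^p\big(\norm\rho_q-|\overline\rho|\big)-\tfrac{p(L-1)}2\norm\rho_q^p\big(\norm\rho_q+|\overline\rho|\big).
\]
The condition $L\le\theta^{-1}$ means that $p(L-1)\le L+1$, so (\ref{semi}) follows.

\emph{Step 3. Constant coefficients with $1\le m\le\Lambda$.} Choose $\eta_0\in(0,1)$ with $\frac{\Lambda-\eta_0}{1-\eta_0}\le L$. Then
\[
T\rho=\eta_0(\rho-\overline\rho)+(1-\eta_0)T'\rho,
\]
where $T'$ corresponds to the matrix $(A-\eta_0\ve)/(1-\eta_0)$ and satisfies (\ref{semi}). In each class, $W\rho$ is at least a fixed positive multiple of $|\rho|^q$. Young's inequality gives
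\begin{equation}\label{const}
\int W\,T\rho\,dx\ge\eta_1\norm\rho_q^q-C\norm\rho_1^q,
\end{equation}
with $\eta_1,C>0$ depending only on $\Lambda$ and $N$.

\emph{Step 4. Localization.} Cover $\TT^3$ by finitely many balls $B(x_j,r)$. Choose smooth $\chi_j\ge0$, vanishing outside these balls, with $\sum_j\chi_j^q=1$. Let $T_j$ be the multiplier associated with $A(x_j),\ve(x_j)$. The operators $T_j$ are bounded on $L^q$, uniformly in $j$ and $r$. The pair $(\chi_j\rho,\chi_j^pW)$ is in the same class as $(\rho,W)$, and $\min_\xi m_{x_j}(\xi)$ is bounded above and below by positive constants. Thus (\ref{const}) gives
\begin{equation}\label{loc}
\int\chi_j^pW\,T_j(\chi_j\rho)\,dx\ge\eta_2\norm{\chi_j\rho}_q^q-C\norm\rho_1^q,
\end{equation}
with $\eta_2>0$ independent of $j$ and $r$. We write
\[
-\ve(x_j):\na^2(\chi_j\Phi)=\chi_j\rho+g_j,\qquad-\chi_j\na\cdot(A\na\Phi)=-A(x_j):\na^2(\chi_j\Phi)+g_j'.
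\]
By (\ref{poisson}) and the smoothness of the coefficients,
\[
|g_j|+|g_j'|\le Cr\chi_j|\na^2\Phi|+C_r(1+|\Phi|+|\na\Phi|),
\]
with $C$ independent of $r$. By (\ref{T}),
\[
-\chi_j\na\cdot(A\na\Phi)=T_j(\chi_j\rho)+T_jg_j+g_j'.
\]
We multiply by $\chi_j^pW$, integrate, and sum in $j$. H\"older's inequality for sums gives
\[
\sum_j\norm{\chi_j\rho}_q^p\norm{\chi_j\na^2\Phi}_q\le\norm\rho_q^p\norm{\na^2\Phi}_q.
\]
Together with (\ref{loc}), this yields
\[
-\int W\,\na\cdot(A\na\Phi)\,dx\ge\eta_2\norm\rho_q^q-Cr\norm\rho_q^p\norm{\na^2\Phi}_q-C_r\norm\rho_q^p\big(1+\norm\Phi_{W^{1,q}}\big)-C_r\norm\rho_1^q.
\]
Elliptic estimates give $\norm\Phi_{W^{2,q}}\le C(1+\norm\rho_q)$ and $\norm\Phi_1\le C(1+\norm\rho_1)$. By interpolation,
\[
\norm\Phi_{W^{1,q}}\le\delta\norm\rho_q+C_\delta(1+\norm\rho_1)
\]
for every $\delta>0$. We choose first $r$ and then $\delta$ small, and obtain (\ref{coer}) from Young's inequality.
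\end{proof}

\section{Global Existence for Large Data (Charges of One Sign)}

In this section $R=0$ and all $z_i$ are positive. The case in which they are all negative reduces to this one by changing the signs of $z_i$, $\Phi$ and $f$.

\subsection{The set-up}
The masses $M_i=\int c_i\,dx$ are conserved, and $\norm\rho_1=\overline f$. A \textbf{Boltzmann state} with these masses is a solution $(c^*,\Phi^*)$ of (\ref{poisson}) with
\[
c_i^*=M_ie^{-z_i\Phi^*}\Big/\int e^{-z_i\Phi^*}dx.
\]
For positive functions of equal mass we write $H(c\,|\,c')=\int c\log(c/c')\,dx$. The distance to a Boltzmann state is measured by the functional
\[
\mathcal E=\sum_{i=1}^NH(c_i\,|\,c_i^*)+\frac12\int\ve\na(\Phi-\Phi^*)\cdot\na(\Phi-\Phi^*)\,dx
\]
used in \cite{CI}, \cite{CIL2}.

\begin{theorem}\label{thm:one}
Let $z_i>0$ and $D_i>0$ be arbitrary, and let $R=0$. Assume that either
\begin{equation}\label{hyp}
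N=1\ \text{ and }\ \Lambda<25,\qquad\text{or}\qquad\Lambda<5\ \text{ and }\ N(\Lambda-1)^3\le29\Lambda^2.
\end{equation}
For any admissible data, the solution of (\ref{np})-(\ref{div}) has the following properties.
\begin{enumerate}
\item[(a)] There is a constant $\Gamma$, depending only on $A,\ve,f,N,z_i,D_i$ and $\max_i\norm{c_i(0)}_\infty$, such that $c_i\le\Gamma$ on $\TT^3\times[0,t_*)$.
\item[(b)] For Stokes flow, $t_*=\infty$. For Navier-Stokes flow, $t_*<\infty$ implies $\int_0^{t_*}\norm{\na u}_2^4\,dt=\infty$, and $t_*=\infty$ if $\nu$ exceeds a constant depending on the data and the other parameters.
\item[(c)] If $t_*=\infty$, there is a Boltzmann state for which $\mathcal E+\norm u_2^2$ decays exponentially. In particular, $c_i\to c_i^*$ exponentially in $L^k$ for every $k<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The second alternative in (\ref{hyp}) holds for all $\Lambda<5$ if $N\le11$. For arbitrary $N$ it holds if $\Lambda\le1+3N^{-1/3}$.
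\end{remark}

\subsection{Proof of Theorem \ref{thm:one}}
We first bound the concentrations, using nothing about $u$ except $\na\cdot u=0$. We then estimate $u$ and apply Proposition \ref{local}.

\subsubsection{Uniform $L^\infty(L^p)$ bounds for some $p>\frac32$. Bounds on $\Phi$}
Let $p$ be given by Proposition \ref{prop:coer}, in case (A) or (B) according to (\ref{hyp}). We put
\[
\rho_i=z_ic_i,\qquad W=\sum_i\rho_i^p,\qquad Y=\sum_i\frac1{(p-1)D_iz_i}\int\rho_i^p\,dx.
\]
Then $N^{1-p}\rho^p\le W\le\rho^p$, and $Y$ is comparable to $\norm\rho_p^p$. From (\ref{np}) we obtain
\begin{equation}\label{Y}
\frac{dY}{dt}=-\sum_i\frac p{z_i}\int\rho_i^{p-2}A\na\rho_i\cdot\na\rho_i\,dx-\int\na W\cdot A\na\Phi\,dx\le\int W\,\na\cdot(A\na\Phi)\,dx.
\end{equation}
Since $\norm\rho_1=\overline f$ and $\norm\rho_{p+1}\ge\norm\rho_p$, inequality (\ref{coer}) gives
\[
\frac{dY}{dt}\le-\eta'Y^{1+\frac1p}+C
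\]
with $\eta'>0$. Hence $Y(t)\le\max\{Y(0),C\}$. Elliptic regularity and the Sobolev embedding yield
\begin{equation}\label{field}
\sup_{t<t_*}\norm{\na\Phi(t)}_r\le C,\qquad r=\frac{3p}{3-p}>3.
\end{equation}

\subsubsection{Uniform $L^\infty(L^\infty)$ bounds}\label{moser}
We use the Moser-Alikakos iteration \cite{Al}. Let $k\ge2$ and $v_i=c_i^{k/2}$. We multiply (\ref{np}) by $kc_i^{k-1}$ and use (\ref{field}) to get
\begin{equation}\label{v}
\frac d{dt}\norm{v_i}_2^2+\alpha\norm{\na v_i}_2^2\le Ck^2\int v_i^2|\na\Phi|^2\,dx\le Ck^2\norm{v_i}_s^2,\qquad s=\frac{2r}{r-2}\in(2,6),
\end{equation}
with $\alpha,C>0$ independent of $k$. Because $s<6$, the Gagliardo-Nirenberg inequality gives an exponent $\gamma>0$ such that
\[
\norm v_2^2\le\norm v_s^2\le\delta\norm{\na v}_2^2+C\delta^{-\gamma}\norm v_1^2,\qquad0<\delta\le1.
\]
Taking for $\delta$ a small multiple of $k^{-2}$ and summing in $i$, we find
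\[
\frac d{dt}\sum_i\norm{c_i}_k^k+\sum_i\norm{c_i}_k^k\le Ck^{2+2\gamma}\sum_i\norm{c_i}_{k/2}^k.
\]
Let $S_k=\max_i\max\{\norm{c_i(0)}_\infty,\ \sup_{t<t_*}\norm{c_i(t)}_k\}$. Gr\"onwall's inequality gives
\[
S_k\le(Ck^{2+2\gamma})^{1/k}S_{k/2}.
\]
The product of these factors over $k=2,4,8,\dots$ converges, and $S_1=\max_i\norm{c_i(0)}_\infty$ by conservation of mass. This proves (a).

\subsubsection{Regularity for the fluid subsystem}\label{vel}
By (a) and (\ref{field}), we have $K\norm{\rho\na\Phi}_2\le F$ on $[0,t_*)$, where $F$ does not depend on $u$ or $\nu$. We multiply (\ref{fluid}) by $-\Delta u$ and use
\[
\left|\int(u\cdot\na u)\cdot\Delta u\,dx\right|\le C\norm{\na u}_2^{3/2}\norm{\Delta u}_2^{3/2},\qquad\norm{\na u}_2\le\norm{\Delta u}_2.
\]
The function $y=\norm{\na u}_2^2$ then satisfies
\begin{equation}\label{y}
\frac{dy}{dt}\le-\nu y+C_1\sigma\nu^{-3}y^3+\frac{2F^2}\nu
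\end{equation}
with an absolute constant $C_1$. If $\sigma=0$, then $y$ is bounded. If $\sigma=1$, $t_*<\infty$ and $\int_0^{t_*}y^2\,dt<\infty$, then $y$ is bounded by Gr\"onwall's inequality. Finally, let $\delta=(4C_1)^{-1/4}$, and suppose that $\nu$ is so large that $y(0)\le\delta^2\nu^2$ and $2F\le\delta\nu^2$. The right hand side of (\ref{y}) is then negative at $y=\delta^2\nu^2$, so $y$ never exceeds this value. In each of the three situations $\norm u_6$ is bounded, and (b) follows from Proposition \ref{local}.

\subsubsection{Convergence to a Boltzmann state}
Let $\mu_i=\log c_i+z_i\Phi$, and define
\[
\mathcal F=\sum_i\int c_i\log c_i\,dx+\frac12\int\ve\na\Phi\cdot\na\Phi\,dx,\qquad\mathcal D=\sum_iD_i\int c_iA\na\mu_i\cdot\na\mu_i\,dx.
\]
We have $\frac d{dt}\mathcal F=\sum_i\int\mu_i\pa_tc_i\,dx=-\mathcal D+\int\rho u\cdot\na\Phi\,dx$. The last term cancels the work of the electric force in (\ref{fluid}), so
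\begin{equation}\label{diss}
\frac d{dt}\left(\mathcal F+\frac1{2K}\norm u_2^2\right)=-\mathcal D-\frac\nu K\norm{\na u}_2^2.
\end{equation}
Let $\tilde c_i(t)=M_ie^{-z_i\Phi(t)}/\int e^{-z_i\Phi(t)}dx$, so that $\na\mu_i=\na\log(c_i/\tilde c_i)$. By (\ref{field}), $\Phi$ is uniformly bounded. The logarithmic Sobolev inequality on $\TT^3$ is stable under bounded perturbations of the logarithm of the density \cite{HS}. Therefore
\begin{equation}\label{lsi}
\sum_iH(c_i\,|\,\tilde c_i)\le C\mathcal D
\end{equation}
with $C$ independent of time.

Since $\mathcal F$ is bounded below, (\ref{diss}) provides times $t_n\to\infty$ with $\mathcal D(t_n)\to0$. By (a), we may assume that $\Phi(t_n)\to\Phi^*$ in $C^1$. Then $\tilde c_i(t_n)$ converges uniformly to the corresponding function $c_i^*$. By (\ref{lsi}) and the Csisz\'ar-Kullback inequality
\begin{equation}\label{ck}
\norm{c-c'}_1^2\le2\norm c_1H(c\,|\,c'),
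\end{equation}
we also have $c_i(t_n)\to c_i^*$ in $L^1$. Passing to the limit in (\ref{poisson}), we see that $(c^*,\Phi^*)$ is a Boltzmann state.

Because $\log c_i^*+z_i\Phi^*$ is constant and the masses agree, $\mathcal E=\mathcal F(c)-\mathcal F(c^*)$. Moreover,
\[
H(c_i\,|\,\tilde c_i)=H(c_i\,|\,c_i^*)+H(c_i^*\,|\,\tilde c_i)+z_i\int(c_i-c_i^*)(\Phi-\Phi^*)\,dx.
\]
By (\ref{poisson}), the last terms sum to $\int\ve\na(\Phi-\Phi^*)\cdot\na(\Phi-\Phi^*)\,dx$. Hence $\mathcal E\le\sum_iH(c_i\,|\,\tilde c_i)\le C\mathcal D$. Now (\ref{diss}) and Poincar\'e's inequality show that $\mathcal E+\frac1{2K}\norm u_2^2$ decays exponentially. The convergence in $L^k$ follows from (\ref{ck}), part (a) and interpolation. This completes the proof of Theorem \ref{thm:one}.

\section{Global Existence for Large Data (Charges of Both Signs)}\label{sec:both}

We now take $N=2$, $z_1=1$, $z_2=-1$, and the Auger recombination rate of semiconductor theory,
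\begin{equation}\label{auger}
R=(\kappa_1c_1+\kappa_2c_2)(c_1c_2-n_0^2),
\end{equation}
with constants $\kappa_1,\kappa_2>0$ and $n_0\ge0$. This term removes charges only in pairs, so by itself it does not prevent the concentration of a single species.

\begin{theorem}\label{thm:both}
Let $\Lambda<5$, let $D_1,D_2>0$ be arbitrary, and let $R$ be given by (\ref{auger}). For Stokes flow and any admissible data, the system (\ref{np})-(\ref{div}) has a unique global smooth solution. For Navier-Stokes flow, if $t_*<\infty$, then $c_1,c_2$ are bounded on $\TT^3\times[0,t_*)$ and $\int_0^{t_*}\norm{\na u}_2^4\,dt=\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:both}}
We assume that $t_*<\infty$ and allow the constants to depend on $t_*$.

\subsubsection{$L^\infty(L^p)$ bounds for some $p>\frac32$}
Since $-R\le C(c_1+c_2)$, the masses, and hence $\norm\rho_1$, are bounded on $[0,t_*)$. Let $p$ be given by case (C) of Proposition \ref{prop:coer}, and let $q=p+1$. We put
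\[
W=|\rho|^{p-1}\rho,\qquad c_\wedge=\min\{c_1,c_2\},\qquad c_\vee=\max\{c_1,c_2\},\qquad Y=\sum_{i=1}^2\frac{\norm{c_i}_p^p}{(p-1)D_i}.
\]
The computation in (\ref{Y}) now gives, for some $\kappa>0$,
\begin{equation}\label{Y2}
\frac{dY}{dt}\le\int(c_1^p-c_2^p)\,\na\cdot(A\na\Phi)\,dx-\kappa\int c_\wedge c_\vee^{p+1}\,dx+CY.
\end{equation}
We have
\[
|c_1^p-c_2^p-W|=c_\vee^p-c_\wedge^p-(c_\vee-c_\wedge)^p\le p\,c_\wedge c_\vee^{p-1},\qquad\big(c_\wedge c_\vee^{p-1}\big)^{q/p}\le c_\wedge c_\vee^p.
\]
Also $\norm{\na\cdot(A\na\Phi)}_q\le C(1+\norm\rho_q)$. With $\eta$ as in (\ref{coer}), Young's inequality yields
\[
\int(c_1^p-c_2^p-W)\,\na\cdot(A\na\Phi)\,dx\le\eta\norm\rho_q^q+C\int c_\wedge c_\vee^p\,dx+C.
\]
Considering large and small values of $c_\vee$ separately, we see that $Cc_\wedge c_\vee^p\le\kappa c_\wedge c_\vee^{p+1}+C'$. We insert these bounds and (\ref{coer}) in (\ref{Y2}), and obtain
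\[
\frac{dY}{dt}\le C(1+Y).
\]
So $Y$ is bounded on $[0,t_*)$, and (\ref{field}) holds.

\subsubsection{$L^\infty(L^\infty)$ bounds. Regularity for the fluid subsystem}
We have $-kRc_i^{k-1}\le Ck(c_1^k+c_2^k)$. Thus recombination adds at most $Ck(\norm{v_1}_2^2+\norm{v_2}_2^2)$ to the right hand side of (\ref{v}). After summation in $i$, this is dominated by the terms already present. The masses are bounded, so the iteration of \ref{moser} shows that $c_1,c_2$ are bounded on $\TT^3\times[0,t_*)$. Inequality (\ref{y}) follows as in \ref{vel}. If $\sigma=0$, or if $\int_0^{t_*}\norm{\na u}_2^4\,dt<\infty$, it shows that $\norm u_6$ is bounded, in contradiction with Proposition \ref{local}. This completes the proof of Theorem \ref{thm:both}.

\section{Conclusion}
In a homogeneous anisotropic medium, Coulomb repulsion dissipates the $L^p$ norm of every nonnegative charge density exactly when the anisotropy ratio is at most $\left(\frac{p+1}{p-1}\right)^2$. Below this threshold the inequality is coercive and survives localization. In three dimensions it gives global smooth solutions for large data and variable tensors: for one species with $\Lambda<25$, for several species of one sign under (\ref{hyp}), and for two recombining species with $\Lambda<5$. The number $25$ is optimal for the monotonicity of the critical $L^{3/2}$ norm. We do not know whether singularities can form when $\Lambda>25$. Opposite charges without recombination, and domains with boundary, are not covered by our argument.

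\begin{thebibliography}{99}

\bibitem{AJY} F. Achleitner, A. J\"ungel, M. Yamamoto, \emph{Large-time asymptotics of a fractional drift-diffusion-Poisson system via the entropy method}, arXiv:1802.10272.

\bibitem{Al} N. D. Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations 4 (1979).

\bibitem{BM} R. Ba\~nuelos, P. J. M\'endez-Hern\'andez, \emph{Space-time Brownian motion and the Beurling-Ahlfors transform}, Indiana Univ. Math. J. 52 (2003).

\bibitem{BW} R. Ba\~nuelos, G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling-Ahlfors and Riesz transforms}, Duke Math. J. 80 (1995).

\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983).

\bibitem{B84} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984).

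\bibitem{B99} D. L. Burkholder, \emph{Some extremal problems in martingale theory and harmonic analysis}, in Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999.

\bibitem{CGLW} M. C. Calderer, D. Golovaty, O. Lavrentovich, N. J. Walkington, \emph{Modeling of nematic electrolytes and nonlinear electroosmosis}, SIAM J. Appl. Math. 76 (2016).

\bibitem{CGPS} J. A. Carrillo, R. Guimar\~aes, D. Padilla-Garza, R. Shu, \emph{A variational approach to an anisotropic nonlocal porous medium equation with drift}, arXiv:2611.24677.

\bibitem{CI} P. Constantin, M. Ignatova, \emph{On the Nernst-Planck-Navier-Stokes system}, Arch. Ration. Mech. Anal. 232 (2019).

\bibitem{CIL1} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Nernst-Planck-Navier-Stokes systems far from equilibrium}, Arch. Ration. Mech. Anal. 240 (2021).

\bibitem{CIL2} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Nernst-Planck-Navier-Stokes systems near equilibrium}, Pure Appl. Funct. Anal. 7 (2022).

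\bibitem{DR} K. Disser, J. Rehberg, \emph{The 3D transient semiconductor equations with gradient-dependent and interfacial recombination}, WIAS Preprint 2507 (2018).

\bibitem{DLS} H. Du, F.-N. Lee, G. Simonett, \emph{On nematic electrolytes}, arXiv:2605.18602.

\bibitem{F} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem{FRSZ} E. Feireisl, E. Rocca, G. Schimperna, A. Zarnescu, \emph{Weak sequential stability for a nonlinear model of nematic electrolytes}, Discrete Contin. Dyn. Syst. Ser. S 14 (2021).

\bibitem{GMS} S. Geiss, S. Montgomery-Smith, E. Saksman, \emph{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{HS} R. Holley, D. Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, J. Statist. Phys. 46 (1987).

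\bibitem{HLP} D. H\"omberg, R. Lasarzik, L. Plato, \emph{Existence of suitable weak solutions to an anisotropic electrokinetic flow model}, arXiv:2407.19713.

\bibitem{Lee} F.-N. Lee, \emph{Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions}, arXiv:2106.01569.

\bibitem{NV} F. Nazarov, A. Volberg, \emph{Heating of the Ahlfors-Beurling operator, and estimates of its norm}, St. Petersburg Math. J. 15 (2004).

\end{thebibliography}

\end{document}
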